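\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\comb}{\mathbb{K}}
\newcommand{\df}{\textbf}

\title{Lattice Animals and Comb Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p$ close to $1$, the open sites of percolation on $\Z^d$ contain a
$2$-Lipschitz copy of the $d$-dimensional comb. We give a short proof of this
theorem of Holroyd and Martin. Their stochastic domination arguments are
replaced by a count of lattice animals and one deterministic construction,
applied twice. A variant of the construction lowers the Lipschitz constant
to~$1$.
\end{abstract}

\maketitle

\section{Introduction}

Classical percolation asks whether the open vertices of a graph contain an
infinite path, and the same can be asked with any other graph in place of the
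path. Let the vertices of a graph $\Gamma$ be independently \df{open} with
probability $p$ and \df{closed} with probability $1-p$. By an \df{embedding}
of a graph $G$ we mean a one-to-one map that sends vertices of $G$ to open
vertices of $\Gamma$, and edges to edges. Write $p_c(G,\Gamma)$ for the
infimum of those $p$ at which an embedding exists with positive probability.

Throughout, $d\geq2$, points of $\Z^d$ are called sites, and $\|\cdot\|$ is
the $\infty$-norm. The graph $\Z^d_{[M]}$ has an edge between any two distinct
sites at distance at most $M$, and $\Z^d_{[1]}$ is the \df{star lattice}. Dirr,
Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS} showed that
$p_c(\Z^{d-1},\Z^d_{[2]})<1$. One dimension higher the answer changes:
Grimmett and Holroyd \cite{GH-embed} showed that $p_c(\Z^d,\Z^d_{[M]})=1$ for
every $M$.

Holroyd and Martin \cite{HM} considered a graph between $\Z^{d-1}$ and $\Z^d$.
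The \df{comb} $\comb^d$ is obtained from the nearest-neighbour lattice $\Z^d$
by deleting all edges parallel to the last basis vector $e_d$, except those in
the hyperplane $\{z_1=0\}$. That hyperplane is the \df{backbone}, and the
hyperplanes $\{z_d=n\}$ are the \df{fins}. They proved the following.

\begin{theorem}[Comb percolation]\label{pc}
For every $d\geq2$, $\;p_c(\comb^d,\Z^d_{[2]})<1$.
\end{theorem}

\begin{corollary}\label{large-m}
For every $d\geq2$, $\;\lim_{M\to\infty}p_c(\comb^d,\Z^d_{[M]})=0$.
\end{corollary}

Our main purpose is to give a short, self-contained proof of
Theorem~\ref{pc}. The original proof rests on two stochastic domination
theorems, one for first-passage percolation and one for random intervals, and
we need neither. The price is a weaker numerical bound on $p_c$, which we have
made no effort to improve.

It is observed in \cite{HM} that the theorem fails for the nearest-neighbour
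lattice, and suggested that it may hold for the star lattice. Our method
confirms this; we know of no earlier proof.

\begin{theorem}[Star lattice]\label{star}
For every $d\geq2$, $\;p_c(\comb^d,\Z^d_{[1]})<1$.
\end{theorem}

We use only one probabilistic tool. An \df{animal} is a finite non-empty set
of sites that is connected in the star lattice. For $\alpha\in(0,1]$, an
animal $A$ is \df{$\alpha$-dense} if at least $\alpha|A|$ of its sites are
closed. A configuration is \df{$\alpha$-sparse} if each site lies in only
finitely many $\alpha$-dense animals. This condition becomes stronger as
$\alpha$ decreases.

\begin{lemma}[Counting animals]\label{count}
If $1-p<(2\cdot9^d)^{-1/\alpha}$, then the configuration is almost surely
$\alpha$-sparse.
\end{lemma}

Estimates of this kind are standard. They occur in the theory of greedy
lattice animals \cite{CGGK} and, under the name $\alpha$-percolation, in
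coding theory \cite{FGL}. Greedy animals and paths were used to control
dependent first-passage models in \cite{FN,GM}. From \cite{HM} we take the
plan of crossing a stack of Lipschitz surfaces with a perpendicular one, and
the formula that assembles them into a comb. The surfaces are built from paths
as in \cite{DDGHS,HM}. What we add is to let the paths jump across dense
animals, so that one construction gives both the fins and the backbone.

\section{Outline of Proof}\label{outline}

Let $X_\alpha$ be the union of all $\alpha$-dense animals. In particular,
$X_1$ is the set of closed sites. Call $h:\Z^{d-1}\to\Z$ \df{Lipschitz} if
$|h(x)-h(x')|\leq\|x-x'\|$ for all $x,x'$. Everything rests on the following
deterministic statement.

\begin{theorem}[Stacked Lipschitz surfaces]\label{stack}
Let $\alpha\in(0,1]$. In any $(\alpha/6)$-sparse configuration there are
Lipschitz functions $L_n:\Z^{d-1}\to\Z$, for $n\in\Z$, such that for all $x$
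and $n$,
\begin{subequations}
\begin{align}
&(x,L_n(x))\notin X_\alpha;\label{avoid}\\
&L_n(x)<L_{n+1}(x);\label{order}\\
&L_n(x)=2n\quad\text{if }(x,2n)\notin X_{\alpha/6}.\label{flat}
\end{align}
\end{subequations}
\end{theorem}

With $\alpha=1$ this gives disjoint open surfaces, which will carry the fins.
To join them we need a perpendicular surface along which they are evenly
spaced. The difficulty is that the set where $L_n(x)\neq2n$ has long-range
dependence. In \cite{HM} this set is dominated by a union of independent
obstacles, the obstacles are replaced by line segments, and the segments are
dominated in turn by a product measure. Here \eqref{flat} says that the set is
contained in $X_{1/6}$, and that is a set of exactly the kind the theorem knows
how to avoid. So the backbone comes from a second application, with
$\alpha=1/6$ and the axes permuted.

We prove Theorem~\ref{stack} in Section~\ref{sec:stack}, and finish the proof
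of Theorem~\ref{pc} in Section~\ref{sec:embed}. Section~\ref{sec:star} treats
the star lattice, and is not needed for Theorem~\ref{pc}.

\section{Stacked Lipschitz surfaces}\label{sec:stack}

Fix $\alpha$, and call the last coordinate of a site its height. A \df{route}
starts at any site and makes finitely many moves (possibly none), each of one
of three types:
\begin{itemize}
\item an \df{up-step}, from $z$ to $z+e_d$;
\item a \df{down-step}, from $z$ to $z+(w,-1)$, where $w\in\{-1,0,1\}^{d-1}$;
\item a \df{jump} across an $\alpha$-dense animal $A$, from any site of $A$ to
any site of $A\cup(A+e_d)$.
\end{itemize}
The type of each move and the animal of each jump are part of the route. Let
$U$ and $D$ be the numbers of up-steps and down-steps, and let $J$ be the sum
of $|A|$ over all the jumps. A jump across $A$ changes each coordinate by at
most $|A|$.

Different jumps may rely on the same closed sites. We deal with this by a
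familiar observation: in a shortest chain of sets, only consecutive sets can
meet.

\begin{lemma}[Shortcuts]\label{short}
Any route can be replaced by one with the same endpoints and no more up-steps,
whose animals contain at least $\alpha J/2$ distinct closed sites (where $J$
refers to the new route).
\end{lemma}

\begin{proof}
Among routes with the same endpoints and no more up-steps, take one with the
fewest moves. Suppose that moves $i$ and $j\geq i+2$ are jumps across animals
$A$ and $A'$ that share a site $y$. Then moves $i,\dots,j$ could be replaced by
a jump across $A$ to $y$ followed by a jump across $A'$, contradicting
minimality. Hence each site lies in the animals of at most two jumps. Counted
with multiplicity, the animals contain at least $\alpha J$ closed sites.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stack}]
Call a route \df{$n$-admissible} if it starts at height at most $2(n-U)$, and
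put
\begin{equation}\label{Ldef}
L_n(x):=\sup\bigl\{\ell:\text{some $n$-admissible route ends at }
(x,\ell)\bigr\}.
\end{equation}
The route with no moves shows that $L_n(x)\geq2n$.

Suppose that an $n$-admissible route ends at $(x,\ell)$ with $\ell>2n$. We
claim that some $(\alpha/6)$-dense animal contains both $(x,2n)$ and
$(x,\ell)$. Apply Lemma~\ref{short}, which preserves admissibility. The new
route gains height at most $U-D+J$, so $\ell\leq2(n-U)+U-D+J$, that is,
\begin{equation}\label{budget}
U+D+(\ell-2n)\leq J.
\end{equation}
Let $B$ consist of the sites the route visits, the animals it jumps across,
and the segment $\{x\}\times\{2n,\dots,\ell\}$. This is an animal. Every
visited site lies in the segment, or lies in the animal of a jump, or is the
start of one of the $U+D$ steps. So by \eqref{budget},
\[
|B|\leq J+U+D+(\ell-2n)+1\leq2J+1\leq3J.
\]
Since $B$ contains at least $\alpha J/2$ closed sites, the claim follows.

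The claim gives \eqref{flat}. It also shows that $L_n(x)<\infty$, because only
finitely many $(\alpha/6)$-dense animals contain $(x,2n)$.

Now take an $n$-admissible route ending at $(x,L_n(x))$, and append one move.
A down-step shows that $L_n(x')\geq L_n(x)-1$ whenever $\|x-x'\|\leq1$, so
$L_n$ is Lipschitz. An up-step produces an $(n+1)$-admissible route, giving
\eqref{order}. If $(x,L_n(x))$ were in $X_\alpha$, a jump would reach
$(x,L_n(x)+1)$, contradicting \eqref{Ldef}. This gives \eqref{avoid}.
\end{proof}

\section{Completing the embedding}\label{sec:embed}

\begin{proof}[Proof of Lemma~\ref{count}]
Fix a site $z$. An animal of size $m$ containing $z$ is the range of a walk of
$2(m-1)$ steps from $z$ around a spanning tree, so there are at most $9^{dm}$
such animals. By a union bound over its subsets, each is $\alpha$-dense with
probability at most $2^m(1-p)^{\alpha m}$. The expected number of
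$\alpha$-dense animals containing $z$ is thus at most
$\sum_m[2\cdot9^d(1-p)^\alpha]^m<\infty$.
\end{proof}

From now on we write sites as $(s,v,t)$, with $s,t\in\Z$ and $v\in\Z^{d-2}$.
When $d=2$, the entry $v$ is absent.

\begin{proof}[Proof of Theorem~\ref{pc}]
Let $1-p<(2\cdot9^d)^{-36}$, so that the configuration is almost surely
$(1/36)$-sparse. Theorem~\ref{stack} with $\alpha=1$ gives functions $L_n$
whose graphs are open. Apply the theorem again with $\alpha=1/6$ and with the
first coordinate as height, and keep any one of the surfaces. This is a
Lipschitz function $H$ with $(H(v,t),v,t)\notin X_{1/6}$ for all $v,t$. Define
\[
f(s,v,n):=(x,L_n(x)),\quad\text{where }x=\bigl(s+H(v,2n),\,v\bigr).
\]
The values of $f$ are open. The map is injective: its value determines $x$,
then $n$ by \eqref{order}, and then $v$ and $s$. Along an edge of a fin, $x$
moves by at most $1$ because $H$ is Lipschitz, and hence so does $f$. On the
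backbone, \eqref{flat} gives
\[
f(0,v,n)=\bigl(H(v,2n),\,v,\,2n\bigr),
\]
which moves by at most $2$ when $n$ changes by $1$. So $f$ embeds $\comb^d$ in
$\Z^d_{[2]}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{large-m}]
We use the block argument of \cite{HM}. Given $p>0$, tile $\Z^d$ by cubes of
side $k$, and call a cube open if it contains an open site. This has
probability $1-(1-p)^{k^d}$, so for large $k$ Theorem~\ref{pc} embeds the comb
in the open cubes. Choosing an open site in each cube gives an embedding in
$\Z^d_{[M]}$ for every $M\geq3k$.
\end{proof}

\section{The star lattice}\label{sec:star}

In this section we prove Theorem~\ref{star}. Consecutive fins must now be
adjacent where they meet the backbone, yet still have room to move. We create
that room by tilting the backbone and the fins against each other, and this
time we build the backbone first. (Lipschitz surfaces above tilted planes were
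studied in \cite{DSW}.)

\begin{lemma}[Tilted backbone]\label{tilt}
In any $(\alpha/20)$-sparse configuration there is a function
$H:\Z^{d-2}\times\Z\to\Z$ such that for all $v,v',t$,
\begin{gather*}
(H(v,t),v,t)\notin X_\alpha,\qquad |H(v,t)-H(v',t)|\leq\|v-v'\|,\\
0\leq H(v,t+1)-H(v,t)\leq1,\qquad H(v,t+3)\geq H(v,t)+1.
\end{gather*}
\end{lemma}

\begin{proof}
In this proof only, a jump goes from an $\alpha$-dense animal $A$ to
$A\cup(A+e_1)$, and a step adds one of the vectors
\[
(-1,w,0)\ \text{ with }w\in\{-1,0,1\}^{d-2},\quad
(0,0,1),\quad(-1,0,-1),\quad(1,0,3).
\]
Each step lowers $2s-t$ by at least $1$, and a jump across $A$ raises it by at
most $3|A|$. Let $H(v,t)$ be the supremum of those $s$ for which some route
from $\{2s-t\leq0\}$ ends at $(s,v,t)$. Then $H(v,t)\geq s_0:=\lfloor
t/2\rfloor$.

Suppose that such a route ends at $(s,v,t)$ with $s>s_0$, and take one with
the fewest moves. As in Lemma~\ref{short}, its animals contain at least
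$\alpha J/2$ closed sites. If it has $N$ steps, then $s-s_0\leq2s-t\leq3J-N$.
Form an animal from the visited sites, the animals of the jumps, two
connecting sites for each step $(1,0,3)$, and the segment from $(s_0,v,t)$ to
$(s,v,t)$. Its size is at most
\[
J+3N+(s-s_0)+1\leq J+3(N+s-s_0)\leq10J,
\]
so it is $(\alpha/20)$-dense. Hence $H$ is finite by sparseness. Now append a
move to a route ending at $(H(v,t),v,t)$. A jump shows that this site is not in
$X_\alpha$, and the four kinds of step give the four inequalities in order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{star}]
By Lemma~\ref{count}, for $p$ close to $1$ we may assume that the
configuration is $(1/800)$-sparse. Take $H$ from Lemma~\ref{tilt} with
$\alpha=1/40$. For $x=(s,v)$, the role of $2n$ will be played by
\[
b_n(x):=n+\tfrac13\bigl(H(v,n)-s\bigr).
\]
The properties of $H$ give, for integers $U\geq0$,
\begin{equation}\label{slack}
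b_{n-U}(x')\leq b_n(x)-U-\tfrac13\lfloor U/3\rfloor+\tfrac23\|x-x'\|.
\end{equation}
Use the routes of Section~\ref{sec:stack} with $\alpha=1$, but now call a
route $n$-admissible if its starting site $(x',\ell')$ satisfies $\ell'\leq
b_{n-U}(x')$. Since $b_n$ increases with $n$, Lemma~\ref{short} still
preserves admissibility. Define $L_n$ by \eqref{Ldef}. Then
$L_n(x)\geq\ell_0:=\lfloor b_n(x)\rfloor$.

Suppose that an $n$-admissible route from $(x',\ell')$ ends at $(x,\ell)$ with
$\ell>\ell_0$, and apply Lemma~\ref{short}. We have $\ell\leq\ell'+U-D+J$ and
$\|x-x'\|\leq D+J$, so \eqref{slack} yields
\[
3\bigl(\ell-b_n(x)\bigr)+D+\lfloor U/3\rfloor\leq5J.
\]
Since $b_n(x)\leq\ell_0+\frac23$, the first term is at least
$\ell-\ell_0\geq1$. Therefore $J\geq1$ and $U+D+(\ell-\ell_0)\leq15J+2$. Form
the animal $B$ as in Section~\ref{sec:stack}, using the segment
$\{x\}\times\{\ell_0,\dots,\ell\}$. It has at most $16J+3\leq20J$ sites, so it
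is $(1/40)$-dense. It follows that $L_n(x)$ is finite, and equals $\ell_0$ if
$(x,\ell_0)\notin X_{1/40}$. Appending moves shows, exactly as before, that the
$L_n$ are Lipschitz, are strictly increasing in $n$, and have open graphs.

Finally, put $f(s,v,n):=(x,L_n(x))$, where $x=(s+H(v,n),v)$. As in
Section~\ref{sec:embed}, this map is injective, has open values, and moves by
at most $1$ along each edge of a fin. If $s=0$, then $b_n(x)=n$ and
$(x,n)\notin X_{1/40}$. Hence $f(0,v,n)=(H(v,n),v,n)$, which moves by at most
$1$ when $n$ changes by $1$.
\end{proof}

\end{document}
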